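\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Sturmian heterostructures on hyperbolic tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Sturmian heterostructures whose two letters generate a nonelementary Fuchsian group. Each is either an exponentially efficient mirror or critical, with a transmittance governed by the number of continued-fraction digits of its slope. For every regular tessellation $\{p,q\}$ we give a two-layer alphabet, determine all its critical slopes, and exhibit one quasiperiodic word that visits every tile. For ideal tessellations we obtain the worst-case transmittance of every critical stack up to a constant factor, and the optimal decay exponent.
\end{abstract}

\maketitle

Quasiperiodic (QP) multilayers owe much of their interest to critical states, at which the transmittance neither stays bounded away from zero nor decays exponentially~\cite{Kohmoto,Macia}. To compare such devices with periodic ones, one needs to know which orderings of the layers are critical and how much light they transmit. Exact answers are scarce, and mostly concern special energies of particular substitutions~\cite{Kohmoto,Severin}.

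Barriuso, Monz\'on, S\'anchez-Soto, and Costa proposed building the stack from the symmetries of a hyperbolic tessellation~\cite{Barriuso}. For the tiling by ideal triangles they gave a rule that turns a path of tiles into a word, and computed the structure factor of one word of 60 letters. Squares were treated later~\cite{Review}. The rule accepts any path, so it does not by itself produce QP order, and the asymptotic response of the stacks was left open. More recently, Fuchsian groups have been used to construct chaotic point sets~\cite{Howat}.

The basic QP words are the Sturmian ones, labeled by an irrational slope. For these, trace maps separate exponential from subexponential growth~\cite{Suto}, and power-law bounds are known for restricted classes of slopes or couplings~\cite{Iochum,DGLQ}. For fixed real letters, Tan, Wong, and Zhang, following Bowditch, showed that the slopes with bounded traces form a Cantor set, apart from listed exceptions~\cite{Bowditch,TWZ}. Ghazouani and Martin-Baillon identified this set with the zeros of the Lyapunov exponent for generic letters, a class that excludes rotations of finite order~\cite{GMB}. Lee and Sakuma computed the analogous set for two-bridge link and Heckoid groups by means of reflections of the Farey triangulation~\cite{LeeSakuma}, an idea that we borrow.

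In this Letter we show that a tessellation makes the problem solvable at every slope. Result (I) is a two-sided transmission law, valid for any tessellation and free of arithmetic conditions. Result (II) lists the critical slopes for all regular tessellations. Result (III) gives exact decay rates and completes the solution for the tiling of Ref.~\cite{Barriuso}.

We work at a fixed wavelength. A lossless stack between identical media, with reflection and transmission coefficients $R$ and $T$, has a transfer matrix in SU(1,1) with first row $(\alpha,\beta)=(1/T,R^*/T^*)$. This matrix acts on the unit disk as an isometry of the hyperbolic distance $d$, and sends $0$ to $R$~\cite{Review}. We use the same symbol for a word and its matrix. Since $|R|=\tanh(d/2)$, the transmittance of a word $w$ is
\begin{equation}
\cT(w)=|T|^2=\cosh^{-2}\big[\tfrac12 d(0,w\,0)\big],
\label{T}
\end{equation}
which lies between $e^{-d}$ and $4e^{-d}$.

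Given two letters $A,B$ and an irrational $\xi=[a_1;a_2,\dots]>0$, set
\begin{equation}
s_{-1}=B,\quad s_0=A,\quad s_{k+1}=s_k^{a_{k+1}}s_{k-1}.
\label{sk}
\end{equation}
The limit is a Sturmian word in which $A$ and $B$ occur in the ratio $\xi$, its \emph{slope}. All Sturmian words of this slope have the same finite segments~\cite{Lothaire}. Let $\cT_{\min}(N)$ be the least transmittance of a segment of at most $N$ letters. Let $K(N)$ be the largest $k$ for which the length $|s_k|$ is at most $N$. Note that $K(N)\le2\log_2N+1$.

We assume that $A$ and $B$ generate a discrete group of isometries that is nonelementary, meaning that it preserves no point of the closed disk and no geodesic. Being finitely generated, such a group has only finitely many traces in any bounded interval~\cite{Beardon}. A matrix is elliptic if $|\Tr|<2$; in our group it then has finite order.

A \emph{pair} $(U,V)$ is a basis of the free group on the letters. We recall some classical facts~\cite{Goldman,TWZ}. Each slope in $\mathbb{Q}\cup\{\infty\}$ is the ratio of the exponent sums of $A$ and $B$ in a basis element, unique up to conjugation and inversion. We call the slope elliptic if this element is. The slopes of $U$ and $V$ are the ends of an edge of the Farey triangulation, and split the projective line into two closed arcs. Slopes in the \emph{inner} arc are represented by positive words in $U,V$, and those in the \emph{outer} arc by positive words in $U,V^{-1}$. The triple $(x,y,z)=(\Tr U,\Tr V,\Tr UV)$ determines all traces. In particular,
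\begin{equation}
\Tr UV^{-1}=xy-z,\quad \kappa=x^2+y^2+z^2-xyz-2,
\label{Fricke}
\end{equation}
where $\kappa$, the trace of the commutator, is the same for all pairs. Here $\kappa\ne2$, as the letters have no common fixed point. Two pairs with the same triple are therefore conjugate by an isometry, which is unique.

Two consequences will be used repeatedly. If $U$ is elliptic, conjugate it to $\pm\mathrm{diag}(e^{i\theta},e^{-i\theta})$ with $0<\theta\le\pi/2$, and let $(\alpha,\beta)$ be the first row of $V$. Then
\begin{equation}
\Tr U^jV=\pm2\,\mathrm{Re}(\alpha e^{ij\theta}),\quad \kappa=2+4|\beta|^2\sin^2\theta .
\label{ell}
\end{equation}
Hence $\kappa>2$ and $|\alpha|>1$. Since $\theta$ takes finitely many values, $|\alpha|$ is bounded, and so \emph{the pairs with an elliptic member have finitely many triples}.

\emph{If $U$ is not elliptic, the sequence $y_j=\Tr U^jV$, $j\in\mathbb{Z}$, is unbounded.} Indeed, take $x\ge2$ and use $y_{j+1}=xy_j-y_{j-1}$. For $x=2$ a bounded solution is constant, which gives $\kappa=2$. For $x>2$ it vanishes, so the group is generated by two half-turns and is elementary.

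Our first result is the following, where $c$ and $C$ denote positive constants independent of the segment and of $N$.

\medskip\noindent
\textbf{(I)} \emph{If $\xi$ is not a limit of elliptic slopes, the stack is a mirror: $\cT(w)\le Ce^{-c|w|}$ for every segment $w$. Otherwise it is critical:}
\begin{equation}
c\,e^{-CK(N)}\le\cT_{\min}(N)\le C\,e^{-cK(N)} .
\label{law}
\end{equation}
\emph{In particular, the decay at a critical slope is never faster than a power of $N$. If critical slopes exist, they are the positive irrational points of the limit set of a finitely generated subgroup of $\mathrm{PSL}(2,\mathbb{Z})$. This limit set has Hausdorff dimension strictly between $1/2$ and $1$.}
\medskip

The proof starts from a version of the escape argument of Refs.~\cite{Suto,Bowditch}. Choose the signs of the matrices so that $x,y\ge0$, and call a pair \emph{escaping} if $2\le\min(x,y)$ and $\max(x,y)\le z$. Write $x=\mu+1/\mu$ and $y=\nu+1/\nu$ with $\mu,\nu\ge1$. By comparing triples, an escaping pair is conjugate to
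\begin{equation}
\begin{pmatrix}\mu&t\\0&1/\mu\end{pmatrix},\quad
\begin{pmatrix}1/\nu&0\\t&\nu\end{pmatrix},\quad
t^2=z-\frac\mu\nu-\frac\nu\mu\ge0 .
\label{pos}
\end{equation}
We may take $t>0$, because $\kappa\neq2$. A unimodular matrix with nonnegative entries has trace at least 2. Thus the inner arc of an escaping pair contains no elliptic slope.

Consider now the successive \emph{pairs of} $\xi$, namely $(s_k,s_k^js_{k-1})$ with $0\le j\le a_{k+1}$. Each step replaces one member by a product of the two. The inner arcs shrink to $\xi$, and the Sturmian word is a concatenation of the members of any one of these pairs.

Suppose that one of them escapes. Then $\xi$ is not a limit of elliptic slopes. Both members of some later pair contain both matrices (\ref{pos}), so their entries $m_{ij}$ are strictly positive. Such a matrix multiplies the product of the coordinates of a positive vector by at least $1+2m_{12}m_{21}>1$, as in Ref.~\cite{Wojtkowski}. The norm of a segment therefore grows exponentially with its length. As the norm is at most $2/|T|$, the stack is a mirror.

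Suppose instead that none escapes. If a pair of $\xi$ has no elliptic member, then $z<\max(x,y)$, and hence
\begin{equation}
\Tr UV^{-1}=xy-z>\max(x,y).
\label{back}
\end{equation}
The left side is, up to sign, the trace discarded in passing to this pair. If there were no elliptic slopes at all, $x+y$ would decrease at every step, contrary to the discreteness of the traces. So an elliptic slope exists, and it eventually lies in the outer arcs. But (\ref{back}) says that $(U,V^{-1})$ escapes, which forbids elliptic slopes in the outer arc. Consequently, from some point on, every pair of $\xi$ has an elliptic member. In particular, $\xi$ is a limit of elliptic slopes.

We derive (\ref{law}) in this second case. For large $k$ we can write $(s_k,s_{k-1})=G_k(P_k,Q_k)G_k^{-1}$, with $G_k$ an isometry and $(P_k,Q_k)$ drawn from a fixed finite list.

The powers $P_k^j$ with $0\le j\le a_{k+1}$ also form a finite set. This is clear when $P_k$ is elliptic. Otherwise $a_{k+1}$ is smaller than the number of available triples, since a repeated triple would make the unbounded sequence $y_j$ periodic. Further, $G_k^{-1}G_{k+1}$ conjugates $(P_{k+1},Q_{k+1})$ to $(P_k^{a_{k+1}}Q_k,P_k)$, so it too takes finitely many values. The points $o_k=G_k0$ thus satisfy
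\begin{equation}
d(o_k,o_{k+1})\le C,\quad d(o_k,s_k^jo_k)\le C
\end{equation}
for $0\le j\le a_{k+1}$.

Let $Y_k$ be the set of points $w\,0$, with $w$ a prefix of $s_k$. By (\ref{sk}), $Y_{k+1}$ is covered by the sets $s_k^jY_k$ with $0\le j\le a_{k+1}$. If $Y_k$ lies within distance $r_k$ of $o_k$, then $Y_{k+1}$ lies within $r_k+2C$ of $o_{k+1}$. The diameter of $Y_k$ is therefore $O(k)$. A segment of length at most $|s_k|$ is contained in two consecutive blocks $s_k$ or $s_{k+1}$. With (\ref{T}), this proves the left inequality in (\ref{law}).

For the right one, let $\rho_k$ be the radius of the smallest disk containing $Y_k$, and $e_k$ its center. The word $s_{k+3}$ contains $s_ks_{k-1}s_ks_k$. Hence $Y_{k+3}$ contains three copies $gY_k$, $gXY_k$, and $gXZY_k$, where $X=s_ks_{k-1}$ and $Z=s_k$. These two words form a pair. As $\kappa>2$, their commutator moves every point by at least a fixed $\delta>0$, so one of them moves $e_k$ by at least $\delta/4$. One of the three copies then has its center at distance at least $\delta/8$ from $e_{k+3}$.

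By minimality of the enclosing disk, this copy has a point on its bounding circle that, seen from its center, makes an angle of at least $\pi/2$ with $e_{k+3}$. The law of cosines gives
\begin{equation}
\cosh\rho_{k+3}\ge\cosh(\delta/8)\cosh\rho_k .
\end{equation}
The diameter of $Y_k$ thus grows at least linearly in $k$. It equals $d(0,w\,0)$ for some segment $w$ of $s_k$, which completes the proof of (\ref{law}).

It remains to describe the critical slopes. Let $H\subset\mathrm{PSL}(2,\mathbb{Z})$ be the group preserving the value of $|\Tr|$ at every rational slope. If $U$ is elliptic of order $m$, the automorphism $(U,V)\mapsto(U,U^mV)$ induces a parabolic element of $H$ fixing the slope of $U$. If critical slopes exist, $H$ is therefore nonelementary. The closure of the elliptic slopes is then a closed invariant subset of the limit set of $H$, and so equals it.

Farey edges with an elliptic end fall into finitely many $H$-orbits, because they have finitely many triples. On any other edge, (\ref{Fricke}) shows that $(U,V)$ or $(U,V^{-1})$ escapes, so that one side is free of elliptic slopes. The edges with an elliptic end thus form a connected part of the dual tree. Since $H$ acts on it with finite quotient and finite stabilizers, $H$ is finitely generated.

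Finally, take an elliptic $U$ whose $|\Tr|=2\cos\theta$ is maximal. By (\ref{ell}), some $U^jV$ has $|\Tr|\ge2\cos(\theta/2)$, and so is not elliptic. Its neighbors have unbounded traces. Hence some edge has no elliptic end, and the limit set omits an arc. For a finitely generated nonelementary Fuchsian group with parabolic elements, a limit set that omits an arc has dimension strictly between $1/2$ and $1$~\cite{Dimension}. This proves (I).

We turn to the regular tessellation $\{p,q\}$, in which $q$ regular $p$-gons meet at each vertex and $(p-2)(q-2)>4$. We allow $q=\infty$, the ideal case. Center one tile at the origin. Its inradius $r$ satisfies $\cosh r=\cos(\pi/q)/\sin(\pi/p)$. Our letters are
\begin{align}
A&=\mathrm{diag}(e^{i\pi/p},e^{-i\pi/p}),\nonumber\\
B&=i\begin{pmatrix}\cosh r&\sinh r\\-\sinh r&-\cosh r\end{pmatrix}.
\label{AB}
\end{align}
Here $A$ rotates the tile by $2\pi/p$ and $B$ is the half-turn about the midpoint of an edge. They generate all the orientation-preserving symmetries. The product $D=AB$ fixes a vertex, and has order $q$ and trace $-2\cos(\pi/q)$.

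Each letter is a single homogeneous layer: $A$ is a spacer of the ambient medium with phase thickness $\pi/p$, and $B$ is a quarter-wave film of relative index $e^r$ (see Table~\ref{tab}). Put $\tilde\xi=\xi/(\xi-1)$, and note that this map is an involution.

\medskip\noindent
\textbf{(II)} \emph{For the letters (\ref{AB}), the critical slopes are the positive irrational points of the limit set of the group $W$ generated by}
\begin{equation}
\xi\mapsto-\xi,\quad \xi\mapsto p-\xi,\quad
\tilde\xi\mapsto-\tilde\xi,\quad \tilde\xi\mapsto q-\tilde\xi,
\label{W}
\end{equation}
\emph{the last map being omitted if $q=\infty$. Explicitly, alternate two operations: replace $\xi$ by its distance to the nearest multiple of $p$, and replace $\tilde\xi$ by its distance to the nearest multiple of $q$ (by $|\tilde\xi|$ if $q=\infty$). The stack is a mirror if this process reaches}
\begin{equation}
I=\big[\,q/(q-2),\;p/2\,\big],
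\end{equation}
\emph{and is critical if it never does.}
\medskip

To see this, observe that the automorphisms $B\mapsto B^{-1}$ and $B\mapsto A^{-p}B^{-1}$, with $A$ fixed, change the matrices only by signs. They act on slopes as the first two maps in (\ref{W}). In the basis $(D,B)$ the slope is $-\tilde\xi$, and the same automorphisms with $D,q$ in place of $A,p$ give the other two. So $W$ preserves the set of elliptic slopes.

The maps (\ref{W}) extend to reflections of the upper half-plane in the geodesics with ends $(0,\infty)$, $(p/2,\infty)$, $(0,1)$, and $(1,q/(q-2))$. These walls bound a fundamental polygon, which meets the boundary in $I$ and in the points $0,1,\infty$. The process in (II) repeatedly reflects the slope in the wall that separates it from the polygon.

If it never reaches $I$, pulling the walls back gives an infinite nested sequence of walls around $\xi$. They shrink to $\xi$, since the walls of a discrete reflection group are locally finite. Each has an end in the orbit of $0$, of $\infty$ or, for finite $q$, of $1$. These are the elliptic slopes of $B$, $A$, and $D$, so $\xi$ is critical by (I).

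For the converse it suffices to show that the interior of $I$ contains no elliptic slope. The words $A^kB$ and $D^kB^{-1}$ have $\xi=k$ and $\tilde\xi=k$, respectively. Since $\Tr B=0$, the trace recurrence gives
\begin{align}
|\Tr A^kB|&=2\cos(\pi/q)\,\frac{|\sin(k\pi/p)|}{\sin(\pi/p)},\nonumber\\
|\Tr D^kB^{-1}|&=2\cos(\pi/p)\,\frac{|\sin(k\pi/q)|}{\sin(\pi/q)},
\label{traces}
\end{align}
where the last ratio is $k$ if $q=\infty$. Two consecutive words of either family form a pair with $|\Tr UV^{-1}|\le2$. If neither is elliptic, then $z\ge xy-2\ge\max(x,y)$, and the pair escapes.

For $p,q\ge4$, the interval $I$ consists of the ranges $2\le\xi\le p/2$ and $2\le\tilde\xi\le q/2$. They are covered by the indices $2\le k\le p-2$ and $2\le k\le q-2$, for which (\ref{traces}) is at least $4\cos(\pi/p)\cos(\pi/q)\ge2$. For $q=3$ we have $p\ge7$ and $I=[3,p/2]$. This is covered by $3\le k\le p-3$, for which the first trace is at least $1+2\cos(2\pi/p)>2$. The case $p=3$ is the same with $\tilde\xi$ in place of $\xi$. This proves (II).

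For example, on $\{7,3\}$ the slope $(7-\sqrt5)/2=[2;2,1,1,\dots]$ returns to itself under the process. A Fibonacci sequence of two composite letters is therefore critical on this tessellation.

By contrast, the two letters of Ref.~\cite{Barriuso} have the triple $(2,0,-2)$. For them every pair $(AB^k,AB^{k+1})$, $k\ge0$, escapes, and all their Sturmian stacks are mirrors. This is why we have replaced their parabolic letter by the spacer.

\begin{table}[b]
\caption{Relative index of the film $B$, mirror interval $I$, and the factor $e^\ell$ that enters Eq.~(\ref{exact}).\label{tab}}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\{p,q\}$&$e^r$&$I$&$e^\ell$\\ \hline
$\{3,\infty\}$&$\sqrt3$&$[1,3/2]$&$(3+\sqrt5)/2$\\
$\{4,\infty\}$&$1+\sqrt2$&$[1,2]$&$3+2\sqrt2$\\
$\{4,6\}$&$(\sqrt2+\sqrt6)/2$&$[3/2,2]$&$2+\sqrt3$\\
$\{6,4\}$&$1+\sqrt2$&$[2,3]$&$3+2\sqrt2$
\end{tabular}
\end{ruledtabular}
\end{table}

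The constants in (\ref{law}) can be made exact for a large family of slopes. Let $U_0$ be the more frequent letter, $V_0$ the other, and $\eta_0=\max(\xi,1/\xi)$. Let $m_k$ alternate between $p$ and $2$, starting with the order of $U_0$. We call $\xi$ \emph{resonant} if, for all $k\ge0$,
\begin{equation}
\eta_k=c_k+\frac{\varepsilon_k}{\eta_{k+1}},\qquad \varepsilon_k=\pm1,\quad \eta_{k+1}>1,
\label{res}
\end{equation}
with $c_k$ a positive multiple of $m_k$. Put $L_k=\eta_0\cdots\eta_{k-1}$, with $L_0=1$, and let $J(N)$ be the largest $k$ with $L_k\le N$. Define $\ell$ by
\begin{equation}
\sinh(\ell/2)=\sinh r\,\sin\big(\pi\lfloor p/2\rfloor/p\big).
\label{step}
\end{equation}

\medskip\noindent
\textbf{(III)} \emph{On every $\{p,q\}$, each resonant slope is critical, and}
\begin{equation}
c\,e^{-\ell J(N)}\le\cT_{\min}(N)\le C\,e^{-\ell J(N)},
\label{exact}
\end{equation}
\emph{with constants depending only on $p$ and $q$. For $q=\infty$, every critical slope is resonant and satisfies $\cT_{\min}(N)\ge cN^{-\gamma}$, where}
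\begin{equation}
\gamma=\frac{2\ell}{\ln\Lambda},\qquad \Lambda=p-1+\sqrt{p^2-2p}.
\label{gamma}
\end{equation}
\emph{This exponent is attained at $\xi=(\Lambda+1)/2$.}
\medskip

We first interpret $\ell$. By (\ref{step}), it is the largest distance between two edge midpoints of a tile. The centers of tiles joined by $n$ steps across edges are therefore at most $n\ell+2r$ apart. Conversely, the geodesic through two extreme midpoints is preserved by the half-turns about them. It thus crosses an infinite \emph{extreme chain} of tiles, at midpoints spaced by $\ell$. Along this chain, $n$ steps cover a distance $n\ell+O(1)$.

Next we group the letters. Let $\Sigma_0$ be a two-sided Sturmian word of slope $\xi$. Suppose that $\Sigma_k$ is a Sturmian word in letters $U_k,V_k$ occurring in the ratio $\eta_k$. The letter $V_k$ is isolated. The runs of $U_k$ have length $c_k$ or $c_k+\varepsilon_k$, and the second kind has frequency $1/\eta_{k+1}$. Set
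\begin{equation}
U_{k+1}=U_k^{c_k}V_k,\qquad V_{k+1}=U_k^{\varepsilon_k}.
\end{equation}
A run, together with the $V_k$ that ends it, equals $U_{k+1}$ or $V_{k+1}U_{k+1}$ in the free group. This rewriting defines $\Sigma_{k+1}$. It is Sturmian, because the sequence of run lengths is Sturmian and the rewriting is a Sturmian morphism of that sequence~\cite{Lothaire}. Its ratio is $\eta_{k+1}$. Since $m_k$ divides $c_k$, the matrix of $U_k$ is, up to sign, alternately $A^{\pm1}$ and $B$.

Call the letters $U_k$ of a run the children of the corresponding $U_{k+1}$. Label each occurrence by the product of the matrices preceding it, with the reference points matched between levels. If a parent has label $g$, its children have labels $gU_k^b$, where $b$ starts at $-1$, $0$, or $1$ and ends at $c_k-1$. The descendants in $\Sigma_0$ of an occurrence of $U_K$ therefore have labels
\begin{equation}
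g\,U_{K-1}^{b_{K-1}}\cdots U_1^{b_1}U_0^{b_0},
\label{desc}
\end{equation}
and every choice with $1\le b_k\le m_k-1$ occurs. In such a product a power of $A$ selects an edge of the current tile, and $B$ crosses it.

We also need to count descendants. By the balance property of Sturmian words~\cite{Lothaire}, $n$ consecutive parents at level $k+1$ have $n\eta_k$ children, with an error smaller than 1. As $c_k\ge p\ge3$ at every second level, $L_{k+2}>2L_k$. Hence $n$ consecutive occurrences of $U_K$ have $nL_K$ descendants in $\Sigma_0$, with an error at most $L_0+\dots+L_{K-1}\le3L_K$.

Take a segment of at most $N$ letters and put $K=J(N)+1$. By this count, its letters $U_0$ descend from at most five consecutive occurrences of $U_K$. The tiles of these ancestors are a bounded number of steps apart. By (\ref{desc}), each end of the segment is at most $K/2+O(1)$ steps from one of them. Thus $d\le\ell J(N)+O(1)$, which is the left inequality in (\ref{exact}).

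For the right one, take $K=J(N)-6$ or $J(N)-7$, whichever makes $U_{K-1}$ a rotation $\pm A^{\pm1}$. Bounded values of $J(N)$ are absorbed in the constants. The descendants of one occurrence of $U_K$ lie in a segment of at most $8L_K\le N$ letters. By (\ref{desc}), they reach the end of every nonbacktracking chain of $\lfloor K/2\rfloor$ steps from the tile centered at $g\,0$, provided its first step avoids one particular edge. Since $p\ge3$, some extreme chain passes through that tile without using this edge. Following it in both directions gives two descendants at distance $\ell K+O(1)$. This proves (\ref{exact}). As $J(N)=O(\ln N)$, the slope is critical.

Now let $q=\infty$. The group $W$ contains the maps $\xi\mapsto\pm(\xi-pn)$ and $1/\xi\mapsto\pm(1/\xi-2n)$, $n\in\mathbb{Z}$, which are the steps of (\ref{res}). A step with $m_k=2$ is always possible. A step with $m_k=p$ fails only if the distance from $\eta_k$ to the multiples of $p$ exceeds 1, that is, lies in $I$. By (II), every critical slope is therefore resonant.

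Let $a$ and $b$ be the infima of $\eta_k$ over the levels with $m_k=p$ and $m_k=2$, respectively. From (\ref{res}), $a\ge p-1/b$ and $b\ge2-1/a$, so $(ab+1)^2\ge2p\,ab$. Since $ab>1$, this means $ab\ge\Lambda$. Hence $L_{k+2}\ge\Lambda L_k$, and (\ref{exact}) yields $\cT_{\min}(N)\ge cN^{-\gamma}$. Equality $L_{k+2}=\Lambda L_k$ holds when $c_k=m_k$ and $\varepsilon_k=-1$ for all $k$, with $\eta_k$ alternating between $(\Lambda+1)/2$ and $(\Lambda+1)/p$. This completes the proof of (III).

For the tiling by ideal triangles, the optimal exponent is
\begin{equation}
\gamma=\frac{4\ln[(1+\sqrt5)/2]}{\ln(2+\sqrt3)}\simeq1.46,
\end{equation}
attained at $\xi=(3+\sqrt3)/2$. No periodic stack behaves in this way. Its $\cT_{\min}(N)$ stays bounded below, decays as $N^{-2}$, or decays exponentially.

A simple resonant slope also replaces the path-by-path rule of Ref.~\cite{Barriuso} by a single substitution, valid on every $\{p,q\}$:
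\begin{equation}
A\mapsto(A^pB)^2A,\qquad B\mapsto A^pB .
\label{sub}
\end{equation}
Its fixed word has slope $[p;2,p,2,\dots]$. The matrix of $s_k$ is $\pm A$ for even $k$ and $\pm B$ for odd $k$, so the even generations are perfectly transparent. By (\ref{sk}), every word $s_K^{b_K}\cdots s_0^{b_0}$ with $0\le b_k<a_{k+1}$ is a prefix. The matrices of these prefixes run through the whole symmetry group. Thus \emph{the center of every tile is the reflection coefficient of a prefix of this one word}. To reach a given tile, write its symmetry as an alternating product of powers of $A$ and $B$, and use the exponents as the digits $b_k$.

The QP order of all these stacks is exact, and their structure factor is the classical one~\cite{Baake}. With $\omega=\xi/(1+\xi)$ and a phase $\phi$, the $n$th letter is $A$ when $n\omega+\phi$ lies in $[0,\omega)$ modulo 1. Assign weights $f_A$ and $f_B$ to the letters. Besides the central peak, the spectrum then consists only of Bragg peaks at the wave numbers $2\pi m\omega$, with intensities
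\begin{equation}
|f_A-f_B|^2\,\frac{\sin^2(\pi m\omega)}{\pi^2m^2},\qquad m\ne0 .
\end{equation}

We close with a consequence for electrons. Consider the tight-binding chain with unit hopping and potential $\lambda$ on the sites $A$ and $0$ on the sites $B$. At zero energy its transfer matrices have the triple $(-\lambda,0,-2)$. For $\lambda=2\cos(\pi/p)$ they are therefore conjugate, up to signs, to (\ref{AB}) with $q=\infty$. An energy lies outside the spectrum of such a chain exactly when the transfer matrices grow uniformly exponentially~\cite{Johnson}. Hence zero belongs to the spectrum if and only if the slope is resonant. For $p=3$ this determines, for all irrational slopes, the zero-energy section of the Kohmoto butterfly at unit coupling.

In conclusion, every Sturmian stack built from a nonelementary Fuchsian alphabet is either a mirror or obeys the law (\ref{law}), and for the alphabets (\ref{AB}) an explicit arithmetic test decides which. On ideal tessellations the critical transmittance is known up to a constant factor at every slope. On compact ones we have this precision for the resonant slopes, and the bounds (\ref{law}) for the others. All these statements refer to the design wavelength; we have not studied the response to detuning.

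\end{document}
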